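\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cc}{\mathsf{cc}}
\newcommand{\tab}{\mathit{tab}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title[Connectivity Problems and Clique-Width]{A Short Proof for Connectivity
Problems Parameterized by Clique-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergougnoux and Kant\'e proved that \textsc{Feedback Vertex Set},
\textsc{Node-Weighted Steiner Tree} and all \textsc{Connected
(Co-)$(\sigma,\rho)$-Dominating Set} problems can be solved deterministically in
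time $2^{O(k)}\cdot n$ from a clique-width $k$-expression. We give a short proof
that attains all their explicit running times and improves the one for
\textsc{Feedback Vertex Set}. It uses a sparse graph on the label classes, in
which each induced subgraph has a counterpart with the same number of components
and, if it has no $4$-cycle, the same Euler characteristic. One dynamic program
on this graph solves all the problems.
\end{abstract}

\maketitle

\section{Introduction}

In a graph of \emph{tree-width} $k$, a partial solution to a connectivity problem
can link the vertices of a separator in $k^{\Theta(k)}$ ways. Cygan et
al.~\cite{CNPPRW11} nevertheless obtained randomized single-exponential
algorithms, by counting cuts modulo two. Bodlaender et al.~\cite{BCKN15} read this
count as a factorization of the matrix that records which pairs of partial
solutions fit together. It is then enough to store a row basis of optimum weight,
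and this \emph{rank-based approach} gives deterministic $2^{O(k)}\cdot n$ time
algorithms for arbitrary weights.

\emph{Clique-width} \cite{CO00} is bounded on many dense graph classes as well. Its
decompositions provide $k$ label classes in place of a small separator, and one
operation may create a large biclique. Locally checkable problems, such as the
\textsc{$(\sigma,\rho)$-Dominating Set} problems of \cite{TP97}, remain
single-exponential in this setting \cite{BTV13}. Bergougnoux and
Kant\'e~\cite{BK19} proved the same for their connected variants and for
\textsc{Feedback Vertex Set}, with the running times of Table~\ref{tab:times}.
Acyclicity is the delicate part. They add a universal vertex to turn forests into
trees, develop an acyclic version of the operators and of the representativity of
\cite{BCKN15}, and verify the tables of each of their two algorithms operation by
operation.

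\begin{table}[h]
\renewcommand{\arraystretch}{1.25}
\small
\begin{tabular}{|l|c|c|}
\hline
Problem & Bound of \cite{BK19} & Proved in\\ \hline
\textsc{Feedback Vertex Set} & $15^k\cdot 2^{(\omega+1)k}$ & Theorem~\ref{thm:fvs}\\ \hline
\textsc{Conn.\ $(\sigma,\rho)$-Dominating Set} & $(d+1)^{3k}\cdot 2^{(\omega+1)k}$ & Theorem~\ref{thm:dom}\\ \hline
\textsc{Node-Weighted Steiner Tree} & $2^{(\omega+4)k}$ & Corollary~\ref{cor:st}\\ \hline
\textsc{Conn.\ Co-$(\sigma,\rho)$-Dominating Set} & $(d+2)^{3k}\cdot 2^{(\omega+1)k}$ & Corollary~\ref{cor:co}\\ \hline
\end{tabular}
\medskip
\caption{Running times up to a factor $k^{O(1)}\cdot n$. Here $\omega$ is the
exponent of matrix multiplication and $d$ depends only on $(\sigma,\rho)$.}
\label{tab:times}
\end{table}

The same authors later gave a simpler and more general treatment, based on the
$d$-neighbor equivalence \cite{BK21}, which was extended to a logic in
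\cite{BDJ23}. It still reduces forests to trees, uses a second notion of
representativity for acyclicity, and splits the partial solutions into families on
which the two notions agree. It also loses the bounds above: \textsc{Feedback
Vertex Set} takes time $54^k\cdot 2^{2(\omega+1)k}\cdot n^4$ in \cite{BK21}. Bases
that are optimal under the Strong Exponential Time Hypothesis are now known for
several problems, among them \textsc{Connected Dominating Set} \cite{HK23} and
\textsc{Feedback Vertex Set} \cite{BoK25}. These algorithms are randomized, need
polynomially bounded weights and have a polynomial factor in $n$.

\subsection*{Our Contributions.}
We prove all the bounds of Table~\ref{tab:times} with one deterministic algorithm.
For \textsc{Feedback Vertex Set}, the bound of \cite{BK19} equals
$60^k\cdot 2^{(\omega-1)k}$, and we replace $60$ by $39$. The only result used
without proof is fast Gaussian elimination.

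The idea is to deal with the bicliques once, before any dynamic programming. Let
$\Gamma$ be the graph with one vertex for each label class at each step of the
expression, where a class is joined to the class containing it at the next step,
and each biclique is replaced by a single edge. The at most $k$ classes of a step
form a separator of $\Gamma$. Given a set $X$ of vertices of the input graph $G$,
keep in $\Gamma$ the vertices of $X$ and the classes that meet $X$ and will later
receive a neighbor in $X$. Call the result $\Gamma_X$. Two examples show how it is
used.
\begin{enumerate}
\item For \textsc{Connected Dominating Set}, we use that $G[X]$ and $\Gamma_X$ have
the same number of components. Attach two truncated counters to each class, one
for its vertices in $X$ and one for its future neighbors in $X$. They obey local
equations on $\Gamma$, they determine $\Gamma_X$, and they tell whether $X$ is
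dominating.
\item For \textsc{Feedback Vertex Set}, we look for a set $X$ inducing a forest. A
class whose two counters reach $2$ exhibits a $4$-cycle. If there is no such
class, a double counting shows that the number of vertices minus the number of
edges is the same in $G[X]$ and in $\Gamma_X$. So one is a forest exactly when the
other is.
\end{enumerate}
What remains is a problem on a graph with small separators, where the rank-based
approach applies as it does for tree-width. The two constraints differ there only
in what is counted modulo two: cuts for connectivity, even subgraphs for
acyclicity. We need no universal vertex, no reduction from forests to trees and no
calculus of operators, and the correctness proof of the algorithm does not
distinguish the clique-width operations.

Several ingredients come from earlier work. The counters follow \cite{BTV13,BK19}.
Active classes, the role of $4$-cycles and the count that gives $d+2$ are from
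\cite{BK19}. The graph $\Gamma$ is a variant of twin-models \cite{BNOST21} and of
the compressions used for fast graph searching in \cite{BMT24}; one gadget per
label class also serves to pass from clique-width to tree-width in
\cite{RP13,IY15}. Hegerfeld and Kratsch \cite{HK23mtw} transfer acyclicity, under
local conditions, to the quotient by a partition into modules. The connected case
of Lemma~\ref{lem:reduce} is the argument of \cite{CNPPRW11,BCKN15}. We prove its
acyclic case by the dual count, but small representative families of forests were
already obtained from graphic matroids in \cite{FLPS16}, and a representation of
acyclicity modulo two without edge counting is given in \cite{BoK25}. What we add
is the transfer to $\Gamma_X$ (Lemma~\ref{lem:transfer}) and the short proof that
it permits.

Section~\ref{sec:prelim} fixes the notation. The graph $\Gamma$ is studied in
Section~\ref{sec:classes} and the algorithm is given in Section~\ref{sec:dp}.
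Sections~\ref{sec:fvs} and~\ref{sec:dom} derive the four bounds.

\section{Preliminaries}\label{sec:prelim}

We write $\bN=\{0,1,\dots\}$ and $[k]=\{1,\dots,k\}$, and $\uplus$ marks a union of
disjoint sets. Additions and comparisons of weights and of counters take unit time.

\medskip
\paragraph{\bf Graphs}
For a graph $H$, let $\cc(H)$ be its number of components and
$\chi(H):=|V(H)|-|E(H)|$ its \emph{Euler characteristic}. Thus $H$ is a forest if
and only if $\chi(H)=\cc(H)$. As in \cite{BK19}, the empty graph counts as
connected. For $F\subseteq E(H)$, let $\partial F$ be the set of vertices incident
to an odd number of edges of $F$.

\begin{fact}\label{fact:cycle}
For $S\subseteq V(H)$, the number of sets $F\subseteq E(H)$ with $\partial F=S$ is
$2^{\cc(H)-\chi(H)}$ if $S$ has an even number of vertices in each component, and
is $0$ otherwise.
\end{fact}

\begin{proof}
The map $\partial$ is linear over $\bF_2$. Its image is spanned by the pairs of
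adjacent vertices, so it consists of the stated sets $S$ and has dimension
$|V(H)|-\cc(H)$. Hence its kernel has dimension $\cc(H)-\chi(H)$.
\end{proof}

\paragraph{\bf Clique-Width}
A \emph{$k$-expression} builds a graph whose vertices have labels in $[k]$. It
starts from one-vertex graphs $\mathbf 1(v)$, where $v$ has label $1$, and uses the
disjoint union $\oplus$, the operation $ren_{i\to j}$ that changes label $i$ into
$j$, and the operation $add_{i,j}$, $i\neq j$, that joins every vertex labeled $i$
to every vertex labeled $j$. It is \emph{irredundant} if no edge is added twice.

Throughout, the input is the one of \cite{BK19}: an $n$-vertex graph $G$ with
vertex weights in $\bN$, and an irredundant $k$-expression of $G$ with $O(k^2n)$
operations (this is the standard normal form, see \cite{CO00}). The \emph{nodes}
are those of the parse tree, and $G_t$ is the labeled graph built at node $t$.

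\medskip
\paragraph{\bf Considered Connectivity Problems}
A \emph{feedback vertex set} is the complement of a set that induces a forest. A
\emph{node-weighted Steiner tree} for $K\subseteq V(G)$ is a set $X\supseteq K$ with
$G[X]$ connected. Fix non-empty sets $\sigma,\rho\subseteq\bN$, each finite or
co-finite. A set $D$ is \emph{$(\sigma,\rho)$-dominating} if $|N_G(v)\cap D|$ lies
in $\sigma$ for all $v\in D$ and in $\rho$ for all $v\notin D$. Its complement is
then \emph{co-$(\sigma,\rho)$-dominating}. A set of either kind is
\emph{connected} if it induces a connected graph.

Let $d\in\bN$ be least such that each of $\sigma$ and $\rho$ contains all or none
of the integers $m\geq d$. This is the constant $d$ of \cite{BK19}. Whether $m$
lies in $\sigma$, or in $\rho$, depends only on $\min(d,m)$.

\section{Representing Induced Subgraphs by Label Classes}\label{sec:classes}

\begin{definition}[Class graph]
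The \emph{bag} $B_t$ of a node $t$ is the set of pairs $z=(t,i)$ such that the set
$C(z)$ of vertices labeled $i$ in $G_t$ is non-empty. The graph $\Gamma$ has vertex
set $\bigcup_t B_t$ and two kinds of edges. Let $c$ be a child of $t$.
\begin{enumerate}
\item A \emph{vertical edge} joins each $y\in B_c$ to the unique $y^+\in B_t$ with
$C(y)\subseteq C(y^+)$.
\item If the operation at $t$ is $add_{i,j}$, a \emph{cross edge} joins $(c,i)$ and
$(c,j)$, provided that both are in $B_c$.
\end{enumerate}
A vertex $y$ is on at most one cross edge, whose other end is denoted by $y^*$.
\end{definition}

When $G_t=\mathbf 1(v)$, we identify $(t,1)$ with $v$. The vertical edges then form
a rooted forest whose \emph{leaves} are the vertices of $G$, and $C(z)$ is the set
of leaves below $z$.

An \emph{arch} is a path that climbs zero or more vertical edges, takes one cross
edge, and descends zero or more vertical edges to end at a leaf. Let $N(z)$ be the
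set of leaves reached by the arches starting at $z$; these are the future neighbors
of the class $C(z)$. A \emph{route} is an arch between two leaves. The reverse of a
route is also an arch, and we regard it as the same route.

\begin{fact}\label{fact:routes}
\leavevmode
\begin{enumerate}
\item Two vertices $u,v$ of $G$ are joined by exactly one route $P_{uv}$ if they are
adjacent, and by none otherwise.
\item Every $u\in C(z)$ is adjacent to every $v\in N(z)$, and the routes $P_{uv}$ of
these pairs are exactly the routes containing $z$.
\item We have $C(v)=\{v\}$ and $N(v)=N_G(v)$ for a leaf $v$, and $N(z)=\emptyset$ in
the root bag. If $z$ is not a leaf and $y$ is not in the root bag, then
\begin{equation}\label{eq:sets}
C(z)=\biguplus_{x\,:\,x^+=z}C(x)
\qquad\text{and}\qquad
N(y)=N(y^+)\uplus C(y^*).
\end{equation}
Here and below, a term involving $y^*$ is omitted if $y^*$ does not exist.
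\end{enumerate}
\end{fact}

\begin{proof}
The routes through a cross edge $yy^*$ correspond to the pairs in
$C(y)\times C(y^*)$, that is, to the edges added by its operation. Each edge is
added once, which gives~(1). A route containing $z$, oriented so that $z$ comes
before the cross edge, is a climb from $C(z)$ to $z$ followed by an arch from $z$.
Conversely, each such concatenation is a route, which gives~(2). In~(3), only the
last equality needs an argument. An arch from $y$ begins with $yy^+$ or with
$yy^*$. No leaf is reached in both ways, since it would be joined by two routes to
each vertex of $C(y)\neq\emptyset$.
\end{proof}

\begin{definition}
Let $X\subseteq V(G)$. A vertex $z$ of $\Gamma$ is \emph{active} if $z\in X$ or if
both $C(z)$ and $N(z)$ meet $X$. It is \emph{heavy} if $|C(z)\cap X|\geq 2$ and
$|N(z)\cap X|\geq 2$. Let $\Gamma_X$ be the subgraph of $\Gamma$ induced by the
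active vertices.
\end{definition}

\begin{lemma}\label{lem:transfer}
Let $X\subseteq V(G)$.
\begin{enumerate}
\item Intersecting with $X$ is a bijection from the components of $\Gamma_X$ to those
of $G[X]$.
\item $G[X]$ is a forest if and only if $\Gamma_X$ is a forest and no vertex is heavy.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E:=E(G[X])$. We first check that $\Gamma_X$ is the union of $X$ and of the
routes $P_e$, $e\in E$. The vertex sets agree by Fact~\ref{fact:routes}(2). For an
edge $yy^*$ of $\Gamma_X$, both $C(y)$ and $C(y^*)$ meet $X$. For an edge $yy^+$ of
$\Gamma_X$, both $C(y)$ and $N(y^+)$ meet $X$, as $y^+$ is not a leaf. Either way,
the edge is on a route with both ends in $X$.

(1) The vertices of a component of $G[X]$, together with the routes of its edges,
form a connected graph, and the union of these graphs is $\Gamma_X$. They are
pairwise disjoint. Indeed, a route contains no leaf besides its ends, and the edges
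of $E$ whose routes contain a given $z$ form a complete bipartite graph, so they
lie in one component.

(2) A heavy vertex gives a $4$-cycle in $G[X]$, so assume that there is none. By
(1), it suffices to prove that $\chi(\Gamma_X)=\chi(G[X])$.

For $v\in X$, let $T_v$ be the union of $v$ and of the routes $P_{vu}$, $vu\in E$.
If two such routes $P_{vu}$ and $P_{vu'}$ share a vertex $z$, they coincide from
$v$ to $z$. Indeed, if $v\in C(z)$, both just climb to $z$. Otherwise both have
crossed before reaching $z$, so following $P_{vu'}$ up to $z$ and $P_{vu}$
afterwards gives a route from $v$ to $u$, which must be $P_{vu}$. Hence $T_v$ is a
tree.

Now let $x$ be a vertex or an edge of $\Gamma_X$. We claim that
\[
1=|\{v\in X : x\in T_v\}|-|\{e\in E : x\in P_e\}|.
\]
If $x$ is an isolated vertex of $G[X]$, this reads $1=1-0$. Otherwise the second
set is non-empty and the first set consists of the ends of its edges. These edges
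all go between $C(z)\cap X$ and $N(z)\cap X$, where $z$ is $x$ or an end of $x$. As
$z$ is not heavy, they form a star, and a star has one more vertex than it has
edges. Summing the claim over the vertices of $\Gamma_X$ and subtracting its sum
over the edges, we get
\[
\chi(\Gamma_X)=\sum_{v\in X}\chi(T_v)-\sum_{e\in E}\chi(P_e)=|X|-|E|. \qedhere
\]
\end{proof}

\section{Representing Sets of Partial Solutions by Vectors}\label{sec:dp}

Fix one of the two properties ``being connected'' and ``being a forest'', and call
a graph \emph{good} if it has this property. An \emph{$I$-graph} is a graph $H$ with
$I\subseteq V(H)$. Its \emph{summary} consists of $\cc(H)$, $\chi(H)$ and the
partition of $I$ into \emph{blocks} according to the components of $H$. Two
$I$-graphs are \emph{compatible} if they share no edge and no vertex outside $I$.

We use fast Gaussian elimination in the following form, which computes the minimum
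weight basis when $x_i$ has weight $i$. Ordinary elimination proves it with $3$ in
place of $\omega$.

\begin{lemma}[see \cite{BCKN15}]\label{lem:gauss}
Given $x_1,\dots,x_p\in\bF_2^m$ with $m\leq p$, the indices $i$ such that $x_i$ is
outside the span of $x_1,\dots,x_{i-1}$ can be listed in time $O(pm^{\omega-1})$.
\end{lemma}

\begin{lemma}\label{lem:reduce}
Let $|I|\leq k$. From the summaries of $I$-graphs $H_1,\dots,H_p$, one can compute
in time $p\cdot 2^{(\omega-1)k}\cdot k^{O(1)}$ a set $J\subseteq[p]$ of size at most
$2^{|I|+1}$ with the following property. If an $I$-graph $H'$ is compatible with
$H_1,\dots,H_p$ and $H_i\cup H'$ is good, then $H_j\cup H'$ is good for some $j\in J$
with $j\leq i$.
\end{lemma}

\begin{proof}
We define integer vectors $\varphi_H$ and $\psi_H$ of length $m\leq 2^{|I|+1}$ such
that, for compatible $H$ and $H'$, the product $\langle\varphi_H,\psi_{H'}\rangle$ is
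odd if and only if $U:=H\cup H'$ is good.

\emph{Forests.} For $S\subseteq I$, let $\varphi_H(S)=\psi_H(S)$ count the sets
$F\subseteq E(H)$ with $\partial F=S$. A set $F\subseteq E(U)$ has
$\partial F=\emptyset$ exactly when its parts in $H$ and in $H'$ have the same image
under $\partial$, necessarily a subset of $I$. By Fact~\ref{fact:cycle}, the product
is $2^{\cc(U)-\chi(U)}$, as required. The same fact gives $\varphi_H$ from the
summary of $H$.

\emph{Connected graphs.} Suppose that $I\neq\emptyset$ and fix $z_0\in I$. For
$S\subseteq I\setminus\{z_0\}$, let $\varphi_H(S)=\psi_H(S)$ count the unions of
components of $H$ whose intersection with $I$ is $S$. The product counts the unions
of components of $U$ that avoid $z_0$, so it is $2^{\cc(U)-1}$, as required. If
there are $q$ blocks, $\varphi_H(S)$ is $2^{\cc(H)-q}$ when $S$ is a union of blocks
and $0$ otherwise. If $I=\emptyset$, take the indicators of $\cc(H)=0$ and
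$\cc(H)=1$ for $\varphi_H$, and those of $\cc(H)\leq 1$ and $\cc(H)=0$ for $\psi_H$.

If $p\leq m$, let $J:=[p]$. Otherwise, compute the vectors $\varphi_{H_i}$ modulo
two and let $J$ be given by Lemma~\ref{lem:gauss}. Modulo two, $\varphi_{H_i}$ is a
sum of vectors $\varphi_{H_j}$ with $j\in J$ and $j\leq i$. If its product with
$\psi_{H'}$ is odd, then so is the product of one of them.
\end{proof}

\paragraph{\bf Counters}
Fix integers $a\geq 1$ and $b\geq 0$; only Corollary~\ref{cor:co} needs $b\neq 0$.
For $X,S\subseteq V(G)$, let
\[
\tau_X(S):=\bigl(\min(a,|S\cap X|),\ \min(b,|S\setminus X|)\bigr).
\]
We add such pairs coordinatewise, truncating at $a$ and $b$, so that
$\tau_X(S\uplus S')=\tau_X(S)+\tau_X(S')$. Let
$M(S):=\{\tau_X(S): X\subseteq V(G)\}$. As $|S\cap X|$ grows, the two coordinates
change at most $a$ and $b$ times, so $|M(S)|\leq a+b+1$. The set $M(S)$ depends only
on $\min(a+b,|S|)$. Thus $\Gamma$ and, by~\eqref{eq:sets}, all the sets $M(C(z))$ and
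$M(N(z))$ can be computed in time $k^{O(1)}\cdot n$.

The local constraints of a problem are given by \emph{lists}
$L(z)\subseteq M(C(z))\times M(N(z))$, one for each vertex $z$ of $\Gamma$. A set $X$
\emph{respects} them if $(\tau_X(C(z)),\tau_X(N(z)))\in L(z)$ for all $z$. In the
applications, a list contains all the pairs that we do not explicitly exclude.

\begin{definition}[Partial solutions]
Let $Z_t$ be the union of the bags of $t$ and of its descendants. A \emph{partial
solution at $t$} assigns a pair $(r(z),s(z))\in L(z)$ to each $z\in Z_t$ so that
\begin{equation}\label{eq:local}
r(z)=\sum_{x\,:\,x^+=z}r(x)
\qquad\text{and}\qquad
s(y)=s(y^+)+r(y^*)
\end{equation}
for all non-leaves $z\in Z_t$ and all $y\in Z_t\setminus B_t$. It \emph{selects} the
leaves $v$ with $r(v)=(1,0)$, and its \emph{weight} is their total weight. A vertex
$z$ is \emph{active} if it is selected or if $r(z)$ and $s(z)$ both have a positive
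first coordinate. The \emph{graph} of the partial solution is the subgraph of
$\Gamma$ induced by the active vertices. Its \emph{state} is its restriction to
$B_t$, which determines its \emph{boundary}, the set of active vertices of $B_t$.
\end{definition}

\begin{fact}\label{fact:root}
The partial solutions at the root correspond bijectively, through the set they
select, to the sets $X$ respecting the lists. The one that selects $X$ has graph
$\Gamma_X$.
\end{fact}

\begin{proof}
By~\eqref{eq:sets}, the values $r(z)=\tau_X(C(z))$ and $s(z)=\tau_X(N(z))$
satisfy~\eqref{eq:local}. They are the only possible values when $X$ is selected:
$r$ is determined upwards from the leaves, and then $s$ downwards from the root
bag, where $M(N(z))=\{(0,0)\}$.
\end{proof}

A \emph{transition} at $t$ assigns pairs from the lists to the bags of $t$ and of its
children, so that~\eqref{eq:local} holds for the non-leaves $z\in B_t$ and for all $y$
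in the bags of the children. A partial solution at $t$ is thus a transition
together with, for each child, a partial solution in the state that the transition
prescribes. Unless $t$ is childless, a transition is determined by $s$ on $B_t$ and
$r$ on the bags of the children. In all cases there are at most $(a+b+1)^{3k}$
transitions, and they can be listed in time $(a+b+1)^{3k}\cdot k^{O(1)}$.

The \emph{cost} of a transition is $2^\ell$, where $\ell$ is the number of active
vertices in the bags of the children. Let $W$ be the maximum, over all nodes, of the
total cost of the transitions at that node. Then
\begin{equation}\label{eq:W}
W\leq (a+b+1)^{3k}\cdot 4^k.
\end{equation}

\paragraph{\bf Computing $\tab_t$}
We compute bottom-up a set $\tab_t$ of partial solutions at each node $t$. The
\emph{candidates} at $t$ are the partial solutions whose restriction to $Z_c$ is in
$\tab_c$ for each child $c$. For each state, sort its candidates by non-decreasing
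weight, apply Lemma~\ref{lem:reduce} to their graphs with $I$ their common boundary,
and put in $\tab_t$ those indexed by $J$.

Call a partial solution at the root a \emph{solution} if its graph is good.

\begin{lemma}\label{lem:correct}
Let $\pi$ be a solution and $t$ a node. The restriction of $\pi$ to $Z_t$ can be
replaced by a member of $\tab_t$ in the same state so that the result is a solution
of no larger weight.
\end{lemma}

\begin{proof}
By induction, applied to each child in turn, we may assume that this restriction is
a candidate. Let $H$ be its graph and $I$ its boundary. Let $H'$ be the graph of $\pi$
minus the edges of $H$ and the vertices of $V(H)\setminus I$. No edge of $\Gamma$ and
no equation of~\eqref{eq:local} involves both a vertex of $Z_t\setminus B_t$ and a
vertex outside $Z_t$. Hence any candidate in the same state, with graph $H_j$ say,
can be substituted in $\pi$. Moreover, $H_j$ is compatible with $H'$, and the result
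has graph $H_j\cup H'$. As $H\cup H'$ is good, Lemma~\ref{lem:reduce} keeps a
candidate of no larger weight for which this graph is good.
\end{proof}

\begin{theorem}\label{thm:main}
Given the lists and integer weights on $V(G)$, consider the sets $X$ that respect the
lists and for which $\Gamma_X$ is good. One of minimum (or maximum) weight, if there
is any, can be found in time
\[
\bigl((a+b+1)^{3k}+W\cdot 2^{(\omega-1)k}\bigr)\cdot k^{O(1)}\cdot n
\ \leq\ (a+b+1)^{3k}\cdot 2^{(\omega+1)k}\cdot k^{O(1)}\cdot n.
\]
\end{theorem}

\begin{proof}
Negating the weights if needed, we minimize. By Fact~\ref{fact:root} and
Lemma~\ref{lem:correct}, a lightest solution in the table of the root selects an
optimum set.

We store a candidate as its transition, pointers into the tables of the children,
its weight and its summary. This takes time $k^{O(1)}$ to compute. Indeed, its graph
is the disjoint union of the graphs at the children, plus the active vertices of
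$B_t$, plus $O(k)$ edges with ends in the old and new boundaries. Adding such an edge
decreases $\chi$ by one and, if it joins two blocks, merges them and decreases $\cc$
by one. The partition is then restricted to the new boundary. At the root, the
summaries tell which graphs are good, and the pointers give the selected set.

A table has at most $2^{|I|+1}$ members in a state with boundary $I$, so each node has
at most $4W=2^{O(k)}$ candidates. Grouping and sorting them takes time $k^{O(1)}$ per
candidate, and Lemma~\ref{lem:reduce} takes $2^{(\omega-1)k}\cdot k^{O(1)}$ per
candidate. Adding the time to list the transitions and summing over the $O(k^2n)$
nodes gives the first bound. The second follows from~\eqref{eq:W}.
\end{proof}

\section{Feedback Vertex Set}\label{sec:fvs}

When $b=0$, we identify a counter with its first coordinate.

\begin{theorem}\label{thm:fvs}
A feedback vertex set of $G$ of minimum weight can be found in time
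$39^k\cdot 2^{(\omega-1)k}\cdot k^{O(1)}\cdot n$.
\end{theorem}

\begin{proof}
Let the good graphs be the forests, take $(a,b)=(2,0)$, and exclude $(r,s)=(2,2)$ from
every list. A set respects the lists exactly when no vertex is heavy for it. By
Lemma~\ref{lem:transfer}(2), Theorem~\ref{thm:main} finds an induced forest of maximum
weight, and we return its complement.

It remains to see that $W\leq 4\cdot 39^k$. A node with at most one child has at most
$9^k$ transitions, each of cost at most $2^k$. At a union node, the bags of the
children contain no cross edge. So a transition is given by one triple $(r_1,r_2,s)$
per label, where $r_j$ is the value of $r$ in the $j$-th child, $s$ is common to the
node and its children, and missing values are taken to be $0$. A non-leaf of the
$j$-th child's bag is active exactly when $r_j\neq 0$ and $s\neq 0$. Hence the total
cost is at most a product of one factor per label. The triples with $s=0$ contribute
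$9$ to this factor, and those with $s=1$ contribute $(1+2+2)^2=25$. Those with $s=2$
have $r_1+r_2\leq 1$ and contribute $1+2+2=5$. This gives $39^k$, and the at most two
leaves in the bags of the children add a factor of at most $4$.
\end{proof}

\section{Connected (Co-)\texorpdfstring{$(\sigma,\rho)$}{(sigma,rho)}-Dominating Sets}
\label{sec:dom}

In this section the good graphs are the connected ones. By
Lemma~\ref{lem:transfer}(1), $\Gamma_X$ is good if and only if $G[X]$ is connected. We
restrict only the lists of the leaves $v$, where $r(v)$ tells whether $v\in X$ and
$s(v)=\tau_X(N_G(v))$.

\begin{theorem}\label{thm:dom}
A connected $(\sigma,\rho)$-dominating set of $G$ of minimum (or maximum) weight, if
there is any, can be found in time
$(d+1)^{3k}\cdot 2^{(\omega+1)k}\cdot k^{O(1)}\cdot n$.
\end{theorem}

\begin{proof}
If $d\geq 1$, apply Theorem~\ref{thm:main} with $(a,b)=(d,0)$, requiring
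$s(v)\in\sigma$ for the selected leaves and $s(v)\in\rho$ for the others. If $d=0$, then
$\sigma=\rho=\bN$ and the answer is the empty set or a heaviest component of $G$. By
Lemma~\ref{lem:transfer}(1), a search in $\Gamma_{V(G)}$ finds the latter in time
$k^{O(1)}\cdot n$.
\end{proof}

\begin{corollary}\label{cor:st}
For $K\subseteq V(G)$, a node-weighted Steiner tree of minimum weight, if there is any,
can be found in time $2^{(\omega+4)k}\cdot k^{O(1)}\cdot n$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $(a,b)=(1,0)$, requiring $r(v)=1$ for all $v\in K$.
\end{proof}

\begin{corollary}\label{cor:co}
A connected co-$(\sigma,\rho)$-dominating set of $G$ of minimum (or maximum) weight, if
there is any, can be found in time
$(d+2)^{3k}\cdot 2^{(\omega+1)k}\cdot k^{O(1)}\cdot n$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $(a,b)=(1,d)$. The second coordinate of $s(v)$ is
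$\min(d,|N_G(v)\setminus X|)$. We require it to lie in $\rho$ for the selected leaves and
in $\sigma$ for the others.
\end{proof}

\section{Concluding Remarks}

Lists can be intersected, so local constraints combine freely. For instance, take
$a=\max(2,d)$ and $b=0$, exclude the pairs with $r,s\geq 2$, and restrict the leaves as
in Theorem~\ref{thm:dom}. This finds an optimum $(\sigma,\rho)$-dominating set that
induces a forest in time $2^{O(k)}\cdot n$.

The bases obtained here remain far from the randomized ones, which are $5$ for
\textsc{Connected Dominating Set} \cite{HK23} and $6$ for \textsc{Feedback Vertex Set}
\cite{BoK25}. Part of the loss comes from listing all pairs of partial solutions at a
union node before discarding most of them. How close to these bases can a
deterministic algorithm for arbitrary weights get?

\end{document}
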